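\documentclass[12pt,a4paper]{article}

\usepackage{amssymb,amsmath}

\newcommand{\co}{{\mathbb C}}
\newcommand{\re}{{\mathbb R}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cK}{{\cal K}}
\newcommand{\sect}[1]{\bigskip\begin{center}\textbf{#1}\end{center}\nopagebreak}
\newcommand{\subsect}[1]{\smallskip\begin{center}{\tt #1}\end{center}\nopagebreak}
\newcommand{\eop}{{\hfill $\Box$}\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{ex}{Example}
\newtheorem{defi}{Definition}

\title{Refinement equations with constant spectral radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the dyadic refinement equations whose reduced transition matrices generate, up to scaling, a semigroup
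with constant spectral radius. The criterion consists of an interlacing condition on the unit circle and an explicit
system of cubic equations. It has exponentially many complex solutions, but none of them comes from a real refinable function.
It follows that every continuous real dyadic refinable function is either a spline or has pointwise H\"older exponents
filling an interval. This proves a conjecture of Protasov and Voynov. The statement fails for complex coefficients and
for every dilation $M\ge 3$. For real equations, apart from one-dimensional and dilated ones, we show that the Zariski closure of
the group generated by the two matrices contains the special linear or the symplectic group.
We also find all automatic products $\prod_{j} P(z^{2^j})$ with a rational polynomial~$P$.

\begin{flushright}
\noindent \textbf{AMS 2010} {\em subject classification:} 42C40, 15A30, 39B22, 11B85
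\end{flushright}
\end{abstract}

\sect{1. Introduction}

A {\em refinable function} is a nonzero compactly supported solution of the equation
\begin{equation}\label{ref}
\varphi(t)\ =\ \sum_{k=0}^N c_k\,\varphi(2t-k)\,,\qquad c_0c_N\ne 0\,,\qquad \sum_{k=0}^N c_k=2\,.
\end{equation}
The polynomial $P(z)=\sum c_kz^k$ is its {\em symbol}. With any polynomial $p$ of degree $n\ge 1$ one associates
two {\em transition operators} $B_0,B_1$. They act on the space $V$ of complex polynomials of degree less than~$n$ by the rule
\begin{equation}\label{trans}
p(z)f(z)\ =\ (B_0f)(z^2)\ +\ z\,(B_1f)(z^2)\,.
\end{equation}
In the monomial basis these are the usual 2-block Toeplitz matrices. We write $\rho$ and $\check\rho$ for their joint and lower
spectral radii. These are the limits of $\max\|\Pi\|^{1/k}$ and $\min\|\Pi\|^{1/k}$ over all products~$\Pi$ of length $k\to\infty$.

\begin{defi}
A polynomial $p$ with $p(0)\ne0$ is reduced if there is no nonconstant polynomial $g$ such that $g(0)\ne 0$ and
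$g(z^2)$ divides $p(z)g(z)$.
\end{defi}
\begin{defi}
A polynomial $p$ of positive degree has constant spectral radius (is c.s.r.) if, for some $r>0$, all products of the
operators $r^{-1}B_0,\ r^{-1}B_1$ have spectral radius one.
\end{defi}

The role of these notions is explained by the following known facts.
\medskip

\noindent\textbf{1.} Each symbol can be replaced by a reduced one without changing the regularity of the solution.
For a reduced symbol the transition operators are invertible and irreducible~\cite{P2}. The reduced symbol is
constant exactly for refinable splines (cf.~\cite{LLS}).
\medskip

\noindent\textbf{2.} The smoothness of $\varphi$ at a point is governed by the product of transition operators taken
along the binary digits of that point~\cite{DL,P1}. Since $\check\rho=\rho$ holds precisely in the c.s.r.\
case~\cite[Proposition~1]{PV}, this is the only case in which a refinable function other than a spline can be equally smooth at all points.
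\medskip

\noindent\textbf{3.} Protasov and Voynov proved that an irreducible c.s.r.\ family of invertible real matrices is orthogonal in some
basis~\cite[Corollary~1]{PV}. They conjectured that a refinable function with a constant local H\"older exponent must have exponent
one~\cite[Conjecture~1]{PV}, and proved this when the symbol has a root off the unit circle~\cite[Proposition~14]{PV}.
Nielsen~\cite{N} recently excluded the c.s.r.\ property for the Daubechies high-pass filters, which settled a conjecture on wavelet packets.
\medskip

In this paper we find all reduced c.s.r.\ polynomials. The starting point is Lemma~\ref{l.struct}: the group generated by $B_0,B_1$
contains two companion matrices, and one of them is conjugate to the square of the other. Pairs of companion matrices
generate the hypergeometric groups of Beukers and Heckman~\cite{BH}, from whose theory we borrow the idea of
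interlacing. Theorem~\ref{t.class} gives a necessary and sufficient condition in terms of the roots of~$p$.
Theorem~\ref{t.count} shows that it is satisfied by about $2^n/n$ arcs of complex polynomials of degree~$n$ at least,
and that the solutions cannot depend on more than one parameter. In contrast, a real polynomial with $p(1)\ne 0$ never satisfies
it (Corollary~\ref{c.real}). For real symbols, Theorem~\ref{t.group} goes further and shows that the
Zariski closure of the group contains $SL_n$ or $Sp_n$.

Section~6 is devoted to applications. In \S6.1 we prove that {\em a continuous real refinable function is either a spline or
multifractal} (Theorem~\ref{t.main}), and deduce the Protasov--Voynov conjecture. In \S6.2 we show that the dichotomy is special to real
coefficients and to dilation two. In \S6.3 we prove that the Thue--Morse series is essentially the only non-rational
automatic product $\prod_j P(z^{2^j})$ with $P\in\q[z]$. The classification of general c.s.r.\
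semigroups containing singular matrices~\cite[Problem~1]{PV} is not addressed here.

Irreducibility is understood over $\co$. Inner products are linear in the first argument. We write $x\asymp y$ if the two quantities
bound each other up to positive constant factors.

\sect{2. Reduced polynomials and companion matrices}

Lemmas~\ref{l.red}, \ref{l.roots} and \ref{l.struct}\,(b) are in substance contained in~\cite{P2}. We include short proofs.

\begin{lemma}\label{l.red}
Let $K$ be $\q$, $\re$ or $\co$, and let $P\in K[z]$, $P(0)\ne0$. There are $g,p\in K[z]$ such that $g(0)=1$, $p$ is reduced, and
\begin{equation}\label{cob}
P(z)\,g(z)\ =\ g(z^2)\,p(z)\,.
\end{equation}
\end{lemma}
{\tt Proof.} Consider all $g\in\co[z]$ with $g(0)=1$ such that $g(z^2)$ divides $P(z)g(z)$. Their degrees are at most $\deg P$,
and their set is closed under least common multiples. So one of them, say $g$, is divisible by all the others.
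It is fixed by every automorphism of $\co$ over $K$, hence $g\in K[z]$. Define $p$ by~(\ref{cob}).
If $g_1(z^2)$ divides $p(z)g_1(z)$ and $g_1(0)=1$, then $gg_1$ belongs to our set. Thus $g_1=1$.
\eop

We call $p$ the {\em reduced symbol}. Multiplying $p$ by a constant affects neither reducedness nor the c.s.r.\ property.
So in the rest of Sections 2--5 the polynomial $p$ is monic, $n\ge1$, and
$$
p(z)=\prod_{j=1}^n(z+\lambda_j)\,,\qquad a(z)=\prod_{j=1}^n(z-\lambda_j)\,,\qquad b(z)=\prod_{j=1}^n(z-\lambda_j^2)\,,
$$
$$
\tau=p(0)=\lambda_1\cdots\lambda_n\ne0\,,\qquad \Lambda=\{\lambda_j\}\,,\qquad \Lambda^2=\{\lambda_j^2\}\,.
$$
Note that $p(z)a(z)=b(z^2)$. In particular, $a\ne b$ if $p$ is reduced.

\begin{lemma}\label{l.roots}
The polynomial $p$ is reduced if and only if it has no pair of opposite roots and $\Lambda$ contains no cycle of the map $z\mapsto z^2$.
\end{lemma}
{\tt Proof.} Opposite roots $\pm\mu$ give $g=z-\mu^2$, and a cycle $Z\subset\Lambda$ gives $g=\prod_{\mu\in Z}(z-\mu)$.
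Conversely, suppose $p$ has no opposite roots and $g(z^2)$ divides $p(z)g(z)$, where $g$ is nonconstant and $g(0)\ne0$.
Let $Z$ be the set of roots of $g$. Each $\mu\in Z$ has a square root that is not a root of $p$, and this square root lies in $Z$.
As $Z$ is finite, squaring permutes $Z$. For $\mu\in Z$ we then have $-\mu\notin Z$ and $g(\mu^2)=0$, so $p(-\mu)=0$.
Hence $Z\subset\Lambda$.
\eop

Let $\kappa(f)$ be the coefficient of $z^{n-1}$ in $f\in V$. The operators
$$
Cf\ =\ zf-\kappa(f)\,a\,,\qquad Df\ =\ zf-\kappa(f)\,b
$$
are the multiplications by $z$ modulo $a$ and modulo $b$. They have characteristic polynomials $a$ and $b$, and they agree on $\ker\kappa$.

\begin{lemma}\label{l.struct}
{\rm (a)} We have $\ \kappa B_1=\kappa$, $\ B_0=B_1C$, and $\ B_1C^2=DB_1$.

{\rm (b)} If $p$ is reduced, then $B_0,B_1$ are invertible and form an irreducible pair.
\end{lemma}
{\tt Proof.} (a) The first equality compares the coefficients of $z^{2n-1}$ in~(\ref{trans}). Using it, we get
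$$
p\cdot Cf\ =\ zpf-\kappa(f)\,b(z^2)\ =\ (DB_1f)(z^2)\ +\ z\,(B_0f)(z^2)\,.
$$
Thus $B_0C=DB_1$ and $B_1C=B_0$.

(b) If $B_df=0$, then $p(z)f(z)=\pm p(-z)f(-z)$. The polynomials $p(z)$ and $p(-z)$ are coprime, so $p(-z)$ divides $f$, and $f=0$.
A nonzero common invariant subspace is invariant for $C=B_1^{-1}B_0$. It is therefore an ideal of $\co[z]/(a)$, and consists of the multiples of a
divisor $g\in V$ of $a$. Since $g$ divides $B_0g$ and $B_1g$, formula~(\ref{trans}) shows that $g(z^2)$ divides $p(z)g(z)$.
So $g$ is constant and the subspace is $V$.
\eop

\sect{3. A classification of c.s.r.\ polynomials}

\begin{defi}
The sets $\Lambda$ and $\Lambda^2$ interlace if the $2n$ numbers $\lambda_j,\lambda_j^2$ are distinct, lie on the unit circle,
and the points of the two sets alternate along it.
\end{defi}

\begin{theorem}\label{t.class}
For a monic reduced polynomial $p$ of degree $n\ge 1$ the following are equivalent:

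{\rm (i)} $p$ is c.s.r.;

{\rm (ii)} $B_0$ and $B_1$ are unitary for some inner product on $V$;

{\rm (iii)} $\Lambda$ and $\Lambda^2$ interlace, and
\begin{equation}\label{bethe}
p(\lambda_j)\,b(\lambda_j)\ =\ -2\tau\,a(\lambda_j^2)\,,\qquad j=1,\ldots,n\,.
\end{equation}
\end{theorem}

The proof uses the numbers
$$
\nu_j\ =\ \frac{b(\lambda_j)}{(1-\tau)\,\lambda_j\,a'(\lambda_j)}\ ,\qquad
\nu_j'\ =\ \frac{a(\lambda_j^2)}{(1-\tau^{-1})\,\lambda_j^2\,b'(\lambda_j^2)}\ .
$$

\begin{lemma}\label{l.weights}
If $\Lambda$ and $\Lambda^2$ interlace, then $\tau\ne1$. Suppose that $\tau\ne 1$ and that the $\lambda_j^2$ are distinct and unimodular.
Then $\nu_j,\nu_j'$ are real and $\sum\nu_j=\sum\nu_j'=1$. The two sets interlace if and only if all $\nu_j$ are positive.
Condition~(\ref{bethe}) holds if and only if $\nu_j=\nu_j'$ for all~$j$.
\end{lemma}
{\tt Proof.} We have $\tau=\prod\lambda_j^2/\prod\lambda_j$. In the interlacing case this equals $e^{i\gamma}$, where $\gamma\in(0,2\pi)$ is
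the total length of the arcs leading from each point of $\Lambda$ to the next point of $\Lambda^2$. So $\tau\ne1$.

Now let $\tau=e^{i\gamma}$ with $0<\gamma<2\pi$, and $\lambda_j=e^{i\theta_j}$. Comparing residues and the values at $0$ and $\infty$, we obtain
$\sum\nu_j=1$ and
$$
\frac{b(z)}{a(z)}\ =\ \sum_j\nu_j\,\frac{z-\tau\lambda_j}{z-\lambda_j}\,.
$$
For $z=e^{ix}$ this becomes
$$
\pm\prod_j\frac{\sin\frac{x-2\theta_j}{2}}{\sin\frac{x-\theta_j}{2}}\ =\ e^{-i\gamma/2}\,\frac{b(z)}{a(z)}\ =\
\cos\frac\gamma2\ -\ \sin\frac\gamma2\,\sum_j\nu_j\cot\frac{x-\theta_j}{2}\,.
$$
Hence the $\nu_j$ are real. If they are positive, this function has exactly one zero between any two consecutive poles, and the sets interlace.
Conversely, if the sets interlace, then the function changes sign exactly once between consecutive poles. So all $\nu_j$ have the same sign,
and it is positive because their sum is one. The same expansion for $a/b$ shows that the $\nu'_j$ are real with sum one.
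Finally, differentiating $b(z^2)=p(z)a(z)$ gives $2\lambda_jb'(\lambda_j^2)=p(\lambda_j)a'(\lambda_j)$.
This turns the equality $\nu_j=\nu_j'$ into~(\ref{bethe}).
\eop

{\tt Proof of Theorem~\ref{t.class}.} It is clear that (ii) implies (i).

(i) $\Rightarrow$ (ii). Let $U\ne0$ be a minimal real subspace of $V$ invariant for $B_0,B_1$. By Lemma~\ref{l.struct}\,(b), $U+iU=V$.
So every product has the same spectral radius on $U$ as on~$V$. By~\cite[Corollary~1]{PV}, the operators $r^{-1}B_d$ are orthogonal on $U$ in a suitable basis.
The group they generate is then bounded on $V$, and it preserves an inner product. Since $\kappa B_1=\kappa$, we have $r=1$.

For the other implications, note that the polynomials $e_j=a/(z-\lambda_j)$ and $e_j'=b/(z-\lambda_j^2)$ are eigenvectors of $C$ and $D$
respectively, with $\kappa(e_j)=\kappa(e_j')=1$. The identity $p(z)e_j(z)=(z+\lambda_j)\,e_j'(z^2)$ gives
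\begin{equation}\label{ee}
B_1e_j\ =\ e_j'\,.
\end{equation}
We need the following assertion.
\smallskip

{\em Suppose $C$ and $D$ are unitary for an inner product in which $\kappa$ has norm one. Then $\tau\ne1$, the $\lambda_j^2$ are distinct and
unimodular, each of the bases $\{e_j\}$ and $\{e_j'\}$ is orthogonal, and}
\begin{equation}\label{norms}
\|e_j\|^{-2}=\nu_j\,,\qquad \|e_j'\|^{-2}=\nu_j'\,.
\end{equation}
Indeed, a diagonalizable companion matrix has simple eigenvalues, which gives the claims about $\lambda_j^2$ and about orthogonality.
Write $\kappa(f)=(f,u)$ with $\|u\|=1$. The unitary operator $C^{-1}D$ is the identity on $u^\perp$ and has determinant~$\tau$.
So $Du=\tau Cu$, and $\tau\ne1$ because $C\ne D$. As $Du-Cu=a-b$, we get
\begin{equation}\label{cu}
(\tau-1)\,Cu\ =\ a-b\ =\ (1-\tau^{-1})\,Du\,.
\end{equation}
Evaluating at $\lambda_j$ and at $\lambda_j^2$ gives $u(\lambda_j)=\nu_ja'(\lambda_j)$ and $u(\lambda_j^2)=\nu_j'b'(\lambda_j^2)$.
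That is, $u=\sum\nu_je_j=\sum\nu_j'e_j'$. Now~(\ref{norms}) follows from $(e_j,u)=(e_j',u)=1$.
\smallskip

(ii) $\Rightarrow$ (iii). By Lemma~\ref{l.struct}\,(a), the operators $C$ and $D$ are unitary. Rescale the inner product so that $\|\kappa\|=1$.
By~(\ref{ee}) and~(\ref{norms}) we have $\nu_j=\nu_j'>0$, and Lemma~\ref{l.weights} applies.

(iii) $\Rightarrow$ (ii). By Lemma~\ref{l.weights}, $\nu_j=\nu_j'>0$. Declare the basis $\{e_j\}$ orthogonal with $\|e_j\|^2=1/\nu_j$.
Then $C$ is unitary. The vector $u=\sum\nu_je_j$ has norm one and satisfies $\kappa(f)=(f,u)$.
The first equality in~(\ref{cu}) holds, since both sides belong to $V$ and agree on~$\Lambda$. Therefore
$$
Df\ =\ C\bigl(f+(\tau-1)(f,u)\,u\bigr)\,,
$$
and $D$ is unitary. By the assertion above, $\{e_j'\}$ is an orthogonal basis and $\|e_j'\|=\|e_j\|$.
So $B_1$ is unitary by~(\ref{ee}), and so is $B_0=B_1C$.
\eop

\begin{cor}\label{c.real}
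If $p$ is a real reduced polynomial of positive degree and $p(1)\ne0$, then $p$ is not c.s.r., and hence $\check\rho<\rho$.
\end{cor}
{\tt Proof.} Suppose that $\Lambda$ and $\Lambda^2$ interlace. We have $1\notin\Lambda$, since otherwise $1$ would belong to both sets.
Also $-1\notin\Lambda$, since $p(1)\ne0$. Hence $1\notin\Lambda\cup\Lambda^2$. Both sets are invariant under complex conjugation.
So the two points of their union that are adjacent to $1$ are conjugate, and belong to the same set. This contradicts alternation.
\eop

\sect{4. How many c.s.r.\ polynomials are there?}

Let $T$ be the operator defined by $2(Tf)(z^2)=p(z)f(z)+p(-z)f(-z)$. Then $Ta=b$ and $(Tb)(\lambda_j^2)=\frac12p(\lambda_j)b(\lambda_j)$.
The polynomial $Tb-(1+\tau)b+\tau a$ has degree less than $n$. So, when the $\lambda_j^2$ are distinct, (\ref{bethe}) is equivalent to
\begin{equation}\label{cubic}
(T-1)(T-\tau)\,a\ =\ 0\,.
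\end{equation}
This is a system of cubic equations in the coefficients of~$p$.

\begin{theorem}\label{t.count}
For every $n\ge1$ and every $\tau$, there are at most $3^{n-1}$ monic reduced c.s.r.\ polynomials of degree $n$ with $p(0)=\tau$.
For $\tau=e^{i\varepsilon}$ with small real $\varepsilon\ne0$, their number is at least the number of cycles of length $n$ of the map
$z\mapsto z^2$ on the unit circle. The latter is $(1+o(1))\,2^n/n$.
\end{theorem}
{\tt Proof.} Fix $\tau$ and put $q=\sum_{k=1}^{n-1}p_kz^k$, where the $p_k$ are the coefficients of $p$. The coefficients of $z,\ldots,z^{n-1}$ in~(\ref{cubic})
give $n-1$ equations in $p_1,\ldots,p_{n-1}$. Up to sign, their homogeneous cubic parts are the coefficients of $T_q^2\,[q(-z)]$, where $T_q$ is defined by
$q$ in place of $p$. If $q\ne0$ has degree $m$, then the coefficient of $z^m$ there is $\pm p_m^3\ne0$. So the system has no solutions at infinity.
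It therefore has finitely many solutions, and at most $3^{n-1}$ by B\'ezout's theorem.

Now take a cycle $\mu_{j+1}=\mu_j^2$, $\,j\in\z/n\z$. The product of its elements is one. Put $\lambda_j=\mu_je^{i\varepsilon x_j}$ with real
$x_j$ such that $\sum x_j=1$, so that $\tau=e^{i\varepsilon}$. In the formula for $\nu_j$, only the factors $\lambda_j-\lambda_{j-1}^2$ and $1-\tau$ vanish at
$\varepsilon=0$. In the formula for $\nu'_j$, only $\lambda_j^2-\lambda_{j+1}$ and $1-\tau^{-1}$ do. Hence both functions are analytic in $(\varepsilon,x)$
near $\varepsilon=0$, and at $\varepsilon=0$ we have
$$
\nu_j=y_j\,,\qquad \nu_j'=y_{j+1}\,,\qquad\mbox{where}\quad y_j=2x_{j-1}-x_j\,.
$$
By Lemma~\ref{l.weights}, $x\mapsto(\nu_j-\nu_j')_j$ maps into the real hyperplane of vectors with zero sum. The linear map $x\mapsto y$ is invertible
and preserves the sum of coordinates. So at $\varepsilon=0$ our map is an affine bijection between the two hyperplanes, and it vanishes at $x_j=1/n$.
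The implicit function theorem gives an analytic arc $x(\varepsilon)$ along which $\nu_j=\nu_j'>0$. For small $\varepsilon\ne0$, condition~(iii) holds
by Lemma~\ref{l.weights}, and $p$ is reduced by Lemma~\ref{l.roots}. Different cycles give different polynomials.
\eop

\begin{ex}\label{ex.low}
{\em For $n=1$ the reduced c.s.r.\ polynomials are $z+\tau$ with $|\tau|=1$, $\tau\ne1$. For $p=z^2+xz+\tau$, equation~(\ref{cubic}) reads
$(x^2-\tau)(1+\tau-x)=0$. If the second factor vanishes, then $1\in\Lambda$ and $p$ is not reduced. If $\tau=x^2$, then $\Lambda$ consists of
the products of $-x$ with the two primitive cube roots of unity, and $\Lambda^2=-x\Lambda$. So the complete list for $n=2$ is
$$
p\ =\ z^2+xz+x^2\,,\qquad |x|=1\,,\qquad -1<{\rm Re}\,x<\tfrac12\,.
$$
The polynomials $z^n-1$ with odd $n$ satisfy~(iii). Thus the assumption $p(1)\ne0$ in Corollary~\ref{c.real} cannot be dropped.}
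\end{ex}

\sect{5. The group generated by the transition operators}

Let $G\subset GL(V)$ be the Zariski closure of the group generated by $B_0$ and $B_1$. A {\em pseudo-reflection} is an invertible operator $R$ with
${\rm rank}\,(R-I)=1$. We use the following result of Kazhdan--Margulis, Gabber, and Beukers--Heckman.
\medskip

\noindent\textbf{Theorem A} \cite[Theorem~1.5]{K}. {\em Let a semisimple Lie subalgebra of ${\rm End}(V)$ act irreducibly on $V$ and be normalized by a
pseudo-reflection. Then it is $\mathfrak{sl}(V)$, or the Lie algebra of the group preserving a nondegenerate symmetric or alternating form.}

\begin{theorem}\label{t.group}
Let $p$ be a real reduced polynomial of degree $n\ge2$ with $p(1)\ne0$, which is not a polynomial in $z^s$ for any $s\ge2$.
Then $G$ contains $SL(V)$, or it lies between a symplectic group $Sp(V)$ and its normalizer.
If the coefficients of $p$ are not symmetric, then $G$ contains $SL(V)$.
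\end{theorem}
{\tt Proof.} By Lemma~\ref{l.struct}, the group $G$ is irreducible and contains $C$, $D=B_1C^2B_1^{-1}$, and the pseudo-reflection $R=C^{-1}D$.

{\em Step 1. The group $G$ is primitive.} Suppose it permutes the summands of a decomposition $V=V_1\oplus\cdots\oplus V_s$ with $s\ge2$.
The summands have equal dimensions by irreducibility. Denote by $\pi(A)$ the permutation induced by $A\in G$.

Since $C$ raises the degree on $\ker\kappa$, the functional $\kappa$ does not vanish on a nonzero $C$-invariant subspace.
So every nonzero subspace invariant for $C$ and $D$ contains $a-b\ne0$. Two such subspaces cannot be complementary. Hence
$\pi(C)$ and $\pi(D)$ generate a transitive group.

If $\pi(R)$ is trivial, then $\pi(C)=\pi(D)$ is an $s$-cycle. Then $a$ is a polynomial in $z^s$, and so is $p$, which is excluded.
If $\pi(R)$ is nontrivial, then the condition ${\rm rank}\,(R-I)=1$ forces the $V_i$ to be lines and $\pi(R)$ to be a transposition.
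The permutation $\pi(D)$ is conjugate to a square, so it is even. Hence $\pi(C)$ is odd and has a cycle of even length.
Then $C$ has two opposite eigenvalues, contrary to Lemma~\ref{l.roots}.

{\em Step 2. The identity component $G^0$ is irreducible.} By Step~1 and Clifford's theorem, $V=V'\otimes V''$, where $G^0$ acts irreducibly on $V'$ and
trivially on $V''$, and every element of $G$ has the form $A'\otimes A''$. Suppose both factors have dimension at least two.
Then for each $x\in V'$ some tensor $x\otimes y$ with $y\ne0$ lies in $\ker\kappa$ and is fixed by $R=R'\otimes R''$. So $R'$ is scalar.
The same holds for $R''$, which is impossible.

Suppose $\dim V'=1$. Then $G$ is finite modulo scalars. So for some inner product, $B_0$ and $B_1$ are unitary operators multiplied by positive numbers
$r_0$ and $r_1$. The operators $C$ and $D$ multiply all lengths by $r_0/r_1$ and by $(r_0/r_1)^2$ respectively. They agree on $\ker\kappa\ne0$,
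hence $r_0=r_1$. Then $p$ is c.s.r., contrary to Corollary~\ref{c.real}. Thus $\dim V''=1$.

{\em Step 3.} Being irreducible, $G^0$ is reductive, and its derived Lie algebra satisfies the assumptions of Theorem~A. Suppose this algebra is not
$\mathfrak{sl}(V)$. Then $n\ge3$, and each $A\in G$ multiplies a nondegenerate symmetric or alternating form by a scalar $\chi(A)$.
The form is nonzero on the hyperplane $\ker\kappa$, so $\chi(R)=1$. Consequently $\chi(C)=\chi(D)=\chi(C)^2$, and $C$ preserves the form.

If the form is symmetric, then $R$ is an orthogonal reflection, and $\det C=\tau=\det R=-1$. An orthogonal operator of determinant $-1$ has
the eigenvalue $-1$. This means $p(1)=0$, which is excluded. So the form is alternating. The characteristic polynomial $a$ of the symplectic operator $C$
has even degree and symmetric coefficients, and hence so does~$p$.
\eop

The restriction on $z^s$ is natural: replacing $z$ by $z^s$ in a symbol only dilates the solution of~(\ref{ref}).

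\begin{cor}\label{c.lyap}
Under the assumptions of Theorem~\ref{t.group}, let $\Pi_k$ be the product of $k$ independent factors, each equal to $B_0$ or $B_1$ with probability~$\frac12$.
Then all $n$ Lyapunov exponents of $\Pi_k$ are distinct. If $\log\rho_0$ is the largest of them and $\eta\ne0$ is a real functional,
then $k^{-1/2}(\log\|\eta\Pi_k\|-k\log\rho_0)$ converges in law to a centered normal distribution with positive variance.
\end{cor}
{\tt Proof.} For a finitely supported measure whose support generates a Zariski dense subgroup of a real reductive group, the Lyapunov vector lies in the
open Weyl chamber (\cite{GM}, \cite[Chapter~10]{BQ2}). For the groups of Theorem~\ref{t.group} this means that the exponents are distinct.
The central limit theorem with positive variance holds for every finitely supported measure generating a semigroup that is strongly irreducible and unbounded modulo
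scalars~\cite[Theorem~1.1]{BQ1}. We apply it to the transposed matrices.
\eop

\begin{ex}
{\em The symbol of the Daubechies scaling function of order $m\ge3$ is $(1+z)^mp(z)$ with $\deg p=m-1$. The orthogonality relation excludes opposite roots of~$p$.
The function $|p(e^{ix})|$ is positive and strictly increasing on $[0,\pi]$, and $p$ is not symmetric~\cite[Chapters~6 and~8]{D}.
So $p$ is reduced and is not a polynomial in $z^s$. Thus $G\supset SL_{m-1}$ for every order $m\ge 3$.}
\end{ex}

\sect{6. Applications}

\subsect{6.1. Local regularity of refinable functions}

The {\em pointwise H\"older exponent} $h_f(t)$ is the supremum of those $h\ge0$ for which $f(x)-Q(x)=O(|x-t|^h)$ as $x\to t$, with some polynomial $Q$.
The local exponent $\alpha_f(t)$ used in~\cite{PV} is defined in the same way with $Q=f(t)$. Clearly, $\min\{\alpha_f,1\}=\min\{h_f,1\}$.

Let $\varphi$ be a continuous real solution of~(\ref{ref}), and let $p$ be its reduced symbol, normalized by~(\ref{cob}).
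If $\ell$ is the multiplicity of the root $1$ of $g$, then
\begin{equation}\label{p1}
p(1)\ =\ 2^{1-\ell}\ \ne\ 0\,.
\end{equation}
From now on $B_0,B_1$ are the transition operators of this $p$. For the dyadic interval $I\subset[0,1]$ with binary digits $d_1,\ldots,d_k$,
put $\Pi_I=B_{d_1}\cdots B_{d_k}$. Let $I_k(t)$ be the dyadic interval of length $2^{-k}$ containing $t$.
A point $t\in(0,1)$ is {\em regular} if its distance to the ends of $I_k(t)$ is $2^{-k+o(k)}$.
This holds when the run of equal digits starting at position $k$ has length $o(k)$, and so it holds for almost all $t$.
Finally, $E_m(f,I)$ denotes the distance in $C(I)$ from $f$ to the polynomials of degree less than~$m$.

The next proposition is a version of the matrix description of local regularity from~\cite{DL,P1,P2}. It is proved in the Appendix.

\begin{prop}\label{p.osc}
If $p$ is constant, then $\varphi$ is a spline. Otherwise there are real functionals $\eta_0\ne0,\ \eta_1,\ldots,\eta_{N-1}$ on $V$ with the following properties.

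{\rm (a)} For each fixed $m>\ell$ we have $E_m(\varphi,\,j+I)\asymp\|\eta_j\Pi_I\|$, uniformly over all dyadic intervals $I\subset[0,1]$.

{\rm (b)} At every regular point $t$,
$$
h_\varphi(j+t)\ =\ \liminf_{k\to\infty}\Bigl(-\frac1k\log_2\|\eta_j\Pi_{I_k(t)}\|\Bigr)\,.
$$
\end{prop}

In particular, $\varphi$ is a polynomial on $[j,j+1]$ exactly when $\eta_j=0$.

\begin{theorem}\label{t.main}
Let $\varphi$ be a continuous real refinable function that is not a spline. Then
$$
h_{\min}=-\log_2\rho\ \ <\ \ h_{\max}=-\log_2\check\rho\ \ <\ \ \infty\,.
$$
On $[0,1]$, and on every other segment $[j,j+1]$ where $\varphi$ is not a polynomial, $h_\varphi$ takes each value in $[h_{\min},h_{\max}]$ on a dense set.
Almost everywhere on these segments it equals a constant strictly greater than~$h_{\min}$.
\end{theorem}
{\tt Proof.} We have $\check\rho<\rho$ by~(\ref{p1}) and Corollary~\ref{c.real}, and $\check\rho>0$ since the operators are invertible.
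Fix $\gamma\in[\check\rho,\rho]$ and $\eta=\eta_j\ne0$.

There are products $X_i$ of length $i$ with $\|X_i\|^{1/i}\to\gamma$. Indeed, one can pass from a product of minimal norm to a product of maximal norm
by repeatedly deleting the first factor and appending a last one. Each such step changes the norm by a bounded factor.
Next, by irreducibility and compactness, there are a finite set $\cK$ of products and a constant $c>0$ such that
$$
\max_{K\in\cK}\|\xi KX\|\ \ge\ c\,\|\xi\|\,\|X\|
$$
for all functionals $\xi$ and all operators $X$.

Start with an arbitrary finite string of digits and continue it by the digits of the blocks $B_0B_1K_iX_i$, $i=1,2,\ldots$
Choose each $K_i\in\cK$ by the last inequality, applied to $X_i$ and to the functional accumulated so far.
Then the $i$th block has length $i+O(1)$, and it multiplies the norm of the functional by a number $\asymp\|X_i\|$.
The block containing position $k$ has length $O(\sqrt k)$. So the resulting point $t$ is regular, and
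\begin{equation}\label{rate}
\lim_{k\to\infty}\|\eta\Pi_{I_k(t)}\|^{1/k}\ =\ \lim_{k\to\infty}\|\Pi_{I_k(t)}\|^{1/k}\ =\ \gamma\,.
\end{equation}
Here the upper bounds follow from submultiplicativity. By Proposition~\ref{p.osc}\,(b), $h_\varphi(j+t)=-\log_2\gamma$.
The initial digits were arbitrary, so such points are dense.

For an irreducible family of invertible matrices, every fixed nonzero vector grows almost surely with the top Lyapunov exponent $\log\rho_0$~\cite{FK}.
Hence $h_\varphi(j+t)=-\log_2\rho_0$ for almost all $t$. By irreducibility there is an operator norm with $\|B_d\|\le\rho$~\cite{B}.
Since $\check\rho<\rho$, some product of some length $k$ has norm less than $\rho^k$. By subadditivity, $k\log\rho_0$ is at most the mean of
$\log\|\Pi\|$ over the products of length $k$. So $\rho_0<\rho$.
\eop

\begin{cor}[Conjecture 1 of~\cite{PV}]\label{c.conj}
Let $\varphi$ be a continuous real refinable function. If the local H\"older exponent of $\varphi$, or of the curve
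$v_\varphi(t)=(\varphi(t),\ldots,\varphi(t+N-1))$, is equal to a constant $\alpha$ on $(0,1)$, then $\alpha=1$.
\end{cor}
{\tt Proof.} If $\alpha>1$, then $\varphi'=0$ on $(0,1)$. So $\varphi=0$ on $[0,1]$, and~(\ref{ref}) gives successively $\varphi=0$ on $[0,2]$, $[0,4]$, and so on.
This is impossible. If $\alpha<1$, then $\varphi$ is not a spline, and the pointwise exponent is also identically $\alpha$.
But take the point $t$ from~(\ref{rate}) with $\eta=\eta_0$. There $h_\varphi(t)=-\log_2\gamma$, and $h_\varphi(j+t)\ge-\log_2\gamma$ for all $j$.
So both $\varphi$ and $v_\varphi$ have pointwise exponent $-\log_2\gamma$ at $t$. As $\gamma$ ranges over a nondegenerate interval, this is a contradiction.
\eop

\begin{remark}
{\em When $p$ satisfies the assumptions of Theorem~\ref{t.group}, the variation of regularity has a precise form. By Proposition~\ref{p.osc}\,(a) and
Corollary~\ref{c.lyap}, the quantity $\log E_m(\varphi,I)$ for a random dyadic interval $I\subset[0,1]$ of length $2^{-k}$ is asymptotically normal,
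with fluctuations of exact order~$\sqrt k$.}
\end{remark}

\subsect{6.2. Complex coefficients and other dilations}

Let $M\ge2$, and let $q$ be a polynomial of degree $(M-1)m$, $m\ge 1$, with $q(1)=1$. Its transition operators for the dilation $M$ act on the polynomials of degree
less than~$m$ by the rule $q(z)f(z)=\sum_{d=0}^{M-1}z^d(B_df)(z^M)$.

\begin{prop}\label{p.mono}
Suppose the family $\{B_d\}$ is irreducible and all $r^{-1}B_d$ are unitary for one inner product, where $1/M<r<1$.
Then the equation $\varphi(t)=\sum c_k\varphi(Mt-k)$ with the symbol $(1+z+\cdots+z^{M-1})\,q(z)$ has a continuous solution supported on $[0,m+1]$
such that $h_\varphi(t)=-\log_Mr$ at every point of $[0,m+1]$.
\end{prop}

The proof is in the Appendix. It gives the following examples.
\medskip

\noindent\textbf{1.} {\em $M=2$, complex coefficients.} Take $q=p/p(1)$ with $p$ from Example~\ref{ex.low} and $1<|p(1)|<2$.
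For $n=1$ one gets the classical curves of Koch--L\'evy type. For $n=2$ and $0<{\rm Re}\,x<\frac12$, the exponent is $\log_2(1+2\,{\rm Re}\,x)$.
\medskip

\noindent\textbf{2.} {\em $M=3$, real coefficients.} Take $q=(1+cz+z^2-z^4)/(1+c)$ with $0<c<2$. The matrices $(1+c)B_d$ are
$$
\begin{pmatrix}1&0\\0&1\end{pmatrix},\qquad
\begin{pmatrix}c&1\\-1&0\end{pmatrix},\qquad
\begin{pmatrix}1&c\\0&-1\end{pmatrix}.
$$
They preserve the positive definite form $x^2+cxy+y^2$. The second is a rotation different from $\pm I$ and the third is a reflection, so the family is
irreducible. The exponent $\log_3(1+c)$ takes every value in $(0,1)$.
\medskip

\noindent\textbf{3.} {\em $M\ge4$, real coefficients.} Take $q=(1+z+\cdots+z^{M-2}-z^{M-1})/(M-2)$. This gives a function of Kiesswetter type with
exponent $\log_M(M-2)$.
\medskip

Thus, among all integer dilations $M\ge2$, the analogue of Corollary~\ref{c.conj} for real functions holds only for $M=2$.

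\subsect{6.3. Automatic infinite products}

For a polynomial $P$ with $P(0)=1$, consider the power series $F_P(z)=\prod_{j\ge0}P(z^{2^j})$. Its coefficients count binary partitions with weights.
They form a 2-regular sequence, which is automatic exactly when it takes finitely many values~\cite[Chapter~16]{AS}.
The basic example is the Thue--Morse series
$$
\Theta(z)\ =\ \prod_{j\ge0}\bigl(1-z^{2^j}\bigr)\ =\ \sum_{m\ge 0} t_mz^m\,,\qquad t_m=\pm1\,.
$$
Automatic products were studied by Checcoli and Roques~\cite{CR}. Li~\cite{L} proved that, in any base, only finitely many rational polynomials of a given degree produce one.
In base two we obtain the complete answer.

\begin{theorem}\label{t.auto}
Let $P\in\q[z]$ and $P(0)=1$. The series $F_P$ is automatic if and only if either its coefficients are eventually periodic, or
$F_P(z)=Q(z)\,\Theta(z^K)$ for some $Q\in\q[z]$ and some integer $K\ge1$.
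\end{theorem}
{\tt Proof.} Sufficiency is obvious. Suppose $F_P$ has finitely many distinct coefficients. Take $g$ and $p$ from Lemma~\ref{l.red}.
Then $F_p=gF_P$ has the same property. If $p$ is constant, then $F_P=1/g$. A linear recurrent sequence with finitely many values is eventually periodic, so we are done.
Let $n=\deg p\ge1$.

{\em Step 1. We have $p=1-z^n$.} By~(\ref{trans}), for every $f\in V$,
$$
(fF_p)(z)\ =\ (B_0f\cdot F_p)(z^2)\ +\ z\,(B_1f\cdot F_p)(z^2)\,.
$$
So for every product $\Pi$, the coefficients of $\Pi f\cdot F_p$ occur among those of $fF_p$. The first $n$ of them determine $\Pi f$.
Hence $B_0,B_1$ generate a finite group. In particular, $p$ is c.s.r.\ and $C$ has finite order.

For the rest of this step rescale $p$ to be monic. The set $\Lambda$ consists of roots of unity and is invariant under Galois conjugation.
If $\lambda\in\Lambda$ had odd order, then $\lambda^2\in\Lambda$. If its order were divisible by four, then $-\lambda\in\Lambda$.
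Both contradict interlacing. So all roots of $p$ have odd order, squaring permutes them, and $b=p$.
The number $\tau$ is real, unimodular and different from $1$, so $\tau=-1$. Putting $z=0$ in $pa=p(z^2)$ gives $a(0)=1$, and therefore $a(z)=-p(-z)$.
Equation~(\ref{cubic}) becomes $Tp=a$. Thus
$$
p(z)\,p(-z)=-p(z^2)\,,\qquad p(z)^2+p(-z)^2=-2\,p(-z^2)\,.
$$
For the even and odd parts $E,O$ of $p$, these identities give $E(z)^2=-E(z^2)$ and $O(z)^2=O(z^2)$.
A nonzero polynomial satisfying $u(z)^2=u(z^2)$ is a power of $z$, as one sees from its two lowest terms. Hence $E=-1$ and $O=z^n$.

{\em Step 2.} We now have $F_P=\Theta(z^n)/g$ and $P(z)g(z)=g(z^2)(1-z^n)$. Suppose every root $\zeta$ of $g$ satisfies $\zeta^{n2^j}=1$ for some~$j$.
Then $g$ divides $\prod_{j<s}(1-z^{n2^j})$ for large $s$, and the theorem holds with $K=n2^s$.

Otherwise there is a root $\zeta$ with $\zeta^{n2^j}\ne1$ for all $j$. All $\zeta^{2^j}$ are then roots of $g$.
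So $g$ has a root $\omega$ with $\omega^{2^L}=\omega$ for some $L\ge 1$ and $\xi=\omega^n\ne1$. The series $\Theta(z^n)/(1-z/\omega)$ is a polynomial multiple of $F_P$.
Its coefficient of $z^{n(m-1)}$ is $\xi^{1-m}s_m$, where $s_m=\sum_{i<m}t_i\xi^i$. Hence $s_m$ takes finitely many values. Since $\xi^{2^L}=\xi$, we have
$$
s_{2^Lm+i}\ =\ s_{2^L}\,s_m+t_m\xi^m s_i\quad(0\le i<2^L)\,,\qquad s_{2^L}=\prod_{j<L}\bigl(1-\xi^{2^j}\bigr)\ne0\,.
$$
All powers of $s_{2^L}$ occur among the $s_m$, so it is a root of unity. Replacing $L$ by a multiple, we may assume that $s_{2^L}=1$ and $L\ge2$.
The affine maps $A_m(x)=s_m+t_m\xi^mx$ then satisfy $A_m\circ A_i=A_{2^Lm+i}$ for $i<2^L$. So they form a finite group, and have a common fixed point $x$.
For $m=1$ and $m=2$ this gives $(1+\xi)x=1$ and $(1+\xi^2)x=1-\xi$. Hence $1+\xi^2=1-\xi^2$, which is absurd.
\eop

\begin{remark}
{\em Other automatic products appear over number fields. By Example~\ref{ex.low}, the transition matrices of $P=1+iz-z^2$ are unitary in some basis.
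Their entries in the monomial basis are Gaussian integers, so they generate a finite group. Hence $F_P$ is automatic.}
\end{remark}

\sect{7. Appendix}

{\tt Proof of Proposition~\ref{p.osc}.} Put $(Sf)(t)=f(t-1)$ and $(\cD f)(t)=f(2t)$. Then $S\cD=\cD S^2$, and~(\ref{ref}) reads $\varphi=\cD P(S)\varphi$.
We use the standard fact that an equation of the form~(\ref{ref}) has a compactly supported distributional solution, which is unique up to a factor
and supported on $[0,N]$.

By~(\ref{p1}), the polynomial $2^\ell p$ is a symbol. Let $\psi$ be the corresponding solution, and let $\Psi$ be its $\ell$-fold primitive vanishing on $(-\infty,0)$.
Then $\Psi=\cD p(S)\Psi$, and $\Psi$ is a polynomial of degree less than $\ell$ on $(n,\infty)$, where $n=\deg p$.
Since $(1-z)^\ell$ divides $g$, the distribution $g(S)\Psi$ is compactly supported. It is nonzero, and it solves~(\ref{ref}) by~(\ref{cob}).
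After a normalization, $\varphi=g(S)\Psi$. Expanding $1/g$ in a power series represents $\Psi$ as a locally finite sum of shifts of $\varphi$, so $\Psi$ is continuous.
If $n=0$, then $\Psi$ is a multiple of $t_+^{\ell-1}$, and $\varphi$ is a spline.

Let $n\ge1$. For $t\in[0,1]$ put
$$
w_t(z)=\sum_{j\ge0}\Psi(t+j)\,z^j\,,\qquad v(t)=\sum_{j=0}^{n-1}\Psi(t+j)\,z^j\ \in\ V\,.
$$
The equation for $\Psi$ says that
\begin{equation}\label{w}
p(z)\,w_t(z)\ =\ w_{t/2}(z^2)+z\,w_{(t+1)/2}(z^2)\,.
\end{equation}
The coefficients of $w_t-v(t)$ are polynomials in $t$ of degree less than $\ell$. Modulo such polynomials,
\begin{equation}\label{self}
v\Bigl(\frac{t+d}2\Bigr)\equiv B_d\,v(t)\,,\qquad \varphi(j+t)\equiv\eta_j\,v(t)\,,
\end{equation}
where $\eta_j(f)$ is the coefficient of $z^j$ in $gf$. Note that $\eta_0(f)=f(0)$, so $\eta_0\ne0$.

We claim that $\eta v$ is not a polynomial on $[0,1]$ for any functional $\eta\ne0$. By~(\ref{self}), the functionals for which it is a polynomial form
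a subspace invariant under $\eta\mapsto\eta B_d$. If this subspace is nonzero, then by irreducibility all coefficients of $w_t$ are polynomials in $t$.
Let $e$ be their largest degree, and let $u(z)\ne0$ be the coefficient of $t^e$ in $w_t$. The coefficients of $u$ are eventually constant, so $q=(1-z)u$ is a
nonzero polynomial. From~(\ref{w}) we get $2^ep(z)u(z)=(1+z)u(z^2)$, that is, $2^ep(z)q(z)=q(z^2)$. This forces $q(0)\ne0$ and $\deg q=n$.
Since $p$ is reduced, this is a contradiction.

So for $m>\ell$ the function $\eta\mapsto E_m(\eta v,[0,1])$ is a norm. Iterating~(\ref{self}) gives
$E_m(\varphi,j+I)=E_m(\eta_j\Pi_Iv,[0,1])$, which proves~(a).

To prove~(b), denote its right-hand side by $H$ and put $f=\varphi(j+\cdot)$, $I_k=I_k(t)$. If $h<h_f(t)$, then $E_m(f,I_k)=O(2^{-kh})$ for some $m>\ell$.
So $h_f(t)\le H$ by~(a). Conversely, take a non-integer $h$ with $0<h<H$, and $m>\max\{h,\ell\}$. By~(a) there are polynomials $Q_k$ of degree less than $m$
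with $|f-Q_k|\le c\,2^{-kh}$ on $I_k$. The $i$th Taylor coefficients of $Q_k$ and $Q_{k+1}$ at $t$ differ by $O(2^{k(i-h)})$.
For $i<h$ these coefficients therefore converge, with error $O(2^{k(i-h)})$. For $i>h$ they are themselves $O(2^{k(i-h)})$.
The limits define a polynomial $Q$ with $|f-Q|=O(2^{-kh})$ on $I_k$. If $x\in I_k\setminus I_{k+1}$, then $|x-t|\ge2^{-k+o(k)}$, because $t$ is regular.
Hence $h_f(t)\ge h$.
\eop

{\tt Proof of Proposition~\ref{p.mono}.} Consider the continuous functions $f$ that vanish for $t\le0$ and equal one for $t\ge m$.
The map $f\mapsto\sum q_kf(M\cdot-k)$ preserves this set. For $t\in[0,1]$ put $v_f(t)=\sum_{j<m}f(t+j)z^j$. The image of $f$ has the vector
$B_dv_f(t)+{\rm const}$ at the point $(t+d)/M$, where the constant depends only on $d$.
So the map is a contraction with factor $r$ in the metric $\max_t\|v_f(t)-v_{\tilde f}(t)\|$.
Let $\Psi$ be its fixed point and $v=v_\Psi$. The function $\varphi(t)=\Psi(t)-\Psi(t-1)$ solves the required equation.

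For $0\le j\le m$ we have $\varphi(j+t)=\eta_jv(t)+{\rm const}$, where $\eta_j(f)$ is the coefficient of $z^j$ in $(1-z)f$. All these functionals are nonzero.
The differences $v(t)-v(t')$ span a nonzero invariant subspace, hence the whole space. So the oscillation of $\varphi$ on an $M$-adic interval of length
$M^{-k}$ in $[j,j+1]$ is $\asymp\|\eta_j\Pi\|\asymp r^k$, where $\Pi$ is the corresponding product.
The upper bound shows that $\varphi$ is H\"older continuous with exponent $h=-\log_Mr$. Since $h<1$, the lower bound shows that $h_\varphi\le h$ at every point of $[0,m+1]$.
\eop

\end{document}
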